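\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\di}{\mathrm d}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\nz}{\setminus\{0\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
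\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal Gaussian leftover hash lemma over cyclotomic rings,\\ and the smoothing parameter of random kernel modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times m$ matrix whose entries are independent discrete Gaussians of width $s$ in the ring of integers of a number field of degree $d$. The Gaussian leftover hash lemma states that $Xv$ is close to a discrete Gaussian as soon as $v$ is a discrete Gaussian whose width exceeds the smoothing parameter of the kernel of $X$. We determine this smoothing parameter for cyclotomic fields and all $m\geq n+2$, under a mild lower bound on $s$. In particular, the number of columns need not grow with the degree. For power-of-two cyclotomics and $2n\leq m\leq e^{\sqrt d}$, the smoothing parameter at error $2^{-d}$ is of exact order $(s\sqrt{dm})^{n/(m-n)}+\sqrt d$. For larger errors, our bounds are tight up to logarithmic factors. We also obtain a bound for arbitrary number fields, a converse to the leftover hash lemma, and an estimate of the probability that $X$ is surjective which does not use the Riemann hypothesis.

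These results follow from a bound on the Gaussian mass of the dual kernel, weighted by the inverse covolume. To prove it, we integrate over directions in a torus, and use the reverse Minkowski theorem to control the integrand uniformly in the degree.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A Gaussian leftover hash lemma asserts that a random integral combination of fixed lattice vectors is distributed like a discrete Gaussian. Efficient lattice cryptography works over rings of algebraic integers, where the question takes the following form. Let $K$ be a number field of degree $d$, with ring of integers $R$ and root discriminant $\delta=|\mathrm{disc}\,K|^{1/d}$. We scale the canonical Euclidean norm so that $R$ has covolume $1$. For the ring $\Z[x]/(x^d+1)$ with $d$ a power of two, $\delta=d$ and this is the usual norm on coefficient vectors. A matrix $X\in R^{n\times m}$ with independent discrete Gaussian entries of width $s$ is made public, and a discrete Gaussian vector $v\in R^m$ of width $r$ is kept secret. How large must $m$ and $r$ be for $Xv$ to be close to a discrete Gaussian?

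The relevant object is the \emph{kernel module}
\[
 \Lambda=\{v\in R^m: Xv=0\}.
\]
It suffices that $r$ exceed its \emph{smoothing parameter} \cite{MR07}
\[
 \eta_\eps(\Lambda)=\inf\{r>0: Y(r)\leq\eps\},\qquad
 Y(r)=\sum_{w\in\Lambda^*\nz}e^{-\pi r^2\|w\|^2},
\]
where $\Lambda^*$ is the dual lattice. The lattice $\Lambda$ has dimension $d(m-n)$, and its covolume should be about $(s\sqrt{\delta m})^{dn}$. Hence $\eta_\eps(\Lambda)$ should be no smaller than
\begin{equation}
 \label{eq:G}
 G:=\big(s\sqrt{\delta m}\big)^{n/(m-n)},
\end{equation}
which is the value predicted by the Gaussian heuristic. The problem is to decide whether this value is attained.

The regime of interest is that of a large degree $d$, with $n$ and $m$ possibly bounded. Results on random integer matrices do not apply there: over $\Z$, the matrix $X$ has $d^2nm$ entries but is built from only $dnm$ coefficients. Height estimates over $K$ meet two other obstacles. Passing from algebraic norms to Euclidean lengths costs a factor $\sqrt\delta$, which is often larger than $G$ itself. Moreover, the classical asymptotic counts of subspaces of bounded height are not uniform in the degree.

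\subsection{Summary of contributions}

Our results are stated in Section~\ref{sec:results}. They hold for all $m\geq n+2$, provided that $s$ is not too small (Assumption~\ref{ass:s}).
\begin{enumerate}
\item For cyclotomic fields, we bound $\eta_\eps(\Lambda)$ from above and below in terms of $G$ (Theorem~\ref{thm:cyclo}). For power-of-two cyclotomics and $2n\leq m\leq e^{\sqrt d}$, this gives $\eta_{2^{-d}}(\Lambda)\asymp G+\sqrt d$. It also determines $\eta_\eps(\Lambda)$ up to a factor $\log^2(dm)$ for all $\eps\in[2^{-d},1/2]$ (Corollary~\ref{cor:two}).
\item For arbitrary number fields, we show that $G$ is attained up to a power of $\delta m$ (Theorem~\ref{thm:general}).
\item We deduce a leftover hash lemma in which the number of columns does not depend on $d$. In the cyclotomic case we show that its conclusion fails for widths below $G$ (Corollary~\ref{cor:lhl}). We also bound the probability that $X$ is not surjective, unconditionally (Proposition~\ref{prop:surj}).
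\end{enumerate}
The common ingredient is presented in Section~\ref{sec:moment}.
\begin{enumerate}
\item[4.] We bound the expectation of $Y(r)/\covol(\Lambda)$, uniformly in the degree (Theorem~\ref{thm:moment}). The proof uses a count of submodules of bounded covolume that has no dependence on the discriminant for cyclotomic fields (Lemma~\ref{lem:count}).
\end{enumerate}

\subsection{Related work}

Over $\Z$, the Gaussian leftover hash lemma is due to Agrawal, Gentry, Halevi and Sahai \cite{AGHS13}, who reduced it to a bound on the smoothing parameter of the kernel. Their bound was improved in \cite{AR16,KNSW20}. The lemma is used for re-randomization in graded encodings \cite{GGH13}, and related statements underlie the hardness of $k$-LWE \cite{LPSS14}.

Over rings, Langlois, Stehl\'e and Steinfeld \cite{LSS14} treated two elements of a power-of-two cyclotomic ring. In that case the kernel has rank one and is explicit. The closest work to ours is that of Albrecht, Felderhoff, Lai, Lapiha and Woo \cite{AFLLW26}, who proved a Gaussian leftover hash lemma for modules over number fields and applied it to the module versions of $k$-SIS and $k$-LWE. Their results have a sublinear dependence on the degree and a polynomial growth of $\|v\|/\|X\|$, and they prove surjectivity of $X$ under the generalized Riemann hypothesis. To our knowledge, the order of the smoothing parameter was not known in growing degree for any kernel of rank at least two. Regularity lemmas for uniform matrices modulo an integer \cite{LPR13,BL25} concern a different, finite problem.

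Our proof relies on the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS24} (see also \cite{LRR26}), on the solution of the slicing problem by Klartag and Lehec \cite{KL25}, and on the canonical filtration of a lattice \cite{Stu76,Gra84}. The observation that symmetry forces semistability appears in \cite{Bos96}. It is applied to roots of unity in \cite{CGM26}, which studies Gaussian moments of other random cyclotomic modules; see also \cite{GSV23}. For a fixed field, subspaces of bounded height were counted in \cite{Sch67,Thu92}. Fourier inversion on a torus is a standard approach to random linear systems over $\Z$ \cite{KLP17,HR19}. Averaging a Laplace transform over directions, in place of a union bound on a net, is the technique used in \cite{Oli16,Mou22} to control the smallest eigenvalue of a sample covariance matrix.

\paragraph{Notation.}
Let $V=K\otimes\R$. For $y\in V^N$ and an embedding $\sigma:K\to\C$, we write $y_\sigma\in\C^N$ for the corresponding component and $|y_\sigma|$ for its Hermitian norm. We set $\|y\|^2=\delta^{-1}\sum_\sigma|y_\sigma|^2$, the sum being over all $d$ embeddings. Volumes refer to this norm. We write $\rho_b(y)=e^{-\pi\|y\|^2/b^2}$ and $\rho=\rho_1$, and extend $\rho_b$ to countable sets by summation. The discrete Gaussian $\D_{L,b}$ on a lattice $L$ has mass function $\rho_b/\rho_b(L)$.

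An \emph{$R$-lattice} is a discrete $R$-submodule $L$ of some $V^N$. Its real span is $V$-linearly isometric to $V^\ell$, where $\ell=\rk L$. Its \emph{slope} is $\mu(L)=\covol(L)^{1/(d\ell)}$, and we put $\covol(0)=1$. A submodule $M$ is \emph{primitive} if $L/M$ is torsion-free. All quotients are by primitive submodules, and $L/M$ is identified with the projection of $L$ orthogonally to $M$. Thus $\covol(L)=\covol(M)\covol(L/M)$.

Duals in $V^\ell$ are taken for the $V$-balanced pairing $\langle y,z\rangle=\delta^{-1}\sum_{\sigma,j}y_{j\sigma}z_{j\sigma}$. It differs from the Euclidean scalar product by an isometry, so $L^*$ is an $R$-lattice isometric to the usual dual. Both $R$ and $R^*$ have covolume $1$. We denote by $\Nm$ the norm of ideals and by $\zeta_K$ the Dedekind zeta function, and recall that $\zeta_K(t)\leq\zeta(t)^d$ for $t>1$. The letters $c,C,C_0,\dots$ denote positive absolute constants.

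\section{Smoothing parameter of the kernel and leftover hash lemma}
\label{sec:results}

Throughout, $n\geq1$, $m\geq n+2$, the entries of $X\in R^{n\times m}$ are independent with law $\D_{R,s}$, and
\[
 k=m-n,\qquad \kappa=m/k\in(1,m/2].
\]
We treat two cases in parallel. In the \emph{cyclotomic case}, $K$ is a cyclotomic field and we set $\tau=20(\log(dm)+2)$. In the \emph{general case}, $K$ is arbitrary and we set $\tau=2\sqrt{\delta m}$.

\begin{assumption}[Width of the entries]
\label{ass:s}
$s\geq(C_0\tau)^{12}(\delta m^6)^{1/k}$, where $C_0$ is the absolute constant fixed in Section~\ref{sec:conclude}.
\end{assumption}

Cyclotomic fields satisfy $\delta\leq d$. Indeed, for conductor $f$ one has $\delta=f\prod_{p\mid f}p^{-1/(p-1)}$ and $d=f\prod_{p\mid f}(1-1/p)$. In the cyclotomic case, Assumption~\ref{ass:s} thus asks for a width $d^{1/k+o(1)}$ when $m$ is bounded, and for a polylogarithmic width when $k\geq\log(dm)$.

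\subsection{Cyclotomic fields}

\begin{theorem}
\label{thm:cyclo}
In the cyclotomic case and under Assumption~\ref{ass:s}, the following holds with probability at least $1-2^{-d}$. The matrix $X$ has rank $n$, and
\begin{equation}
 \label{eq:main1}
 \eta_{2^{-d}}(\Lambda)\leq C^\kappa\big(G+\sqrt d+\log m\big).
\end{equation}
In addition, for every $\eps\in[2^{-d},1/2]$,
\begin{equation}
 \label{eq:main2}
 C^{-\kappa}G\leq\eta_\eps(\Lambda)\leq C^\kappa\Big(G\log(dm)+\log^2(dm)+\sqrt{\log(1/\eps)}\Big).
\end{equation}
\end{theorem}

The factor $C^\kappa$ is bounded when $m\geq2n$. In general $C^\kappa G=C(Cs\sqrt{\delta m})^{n/k}$, so up to a constant it amounts to rescaling $s$ in \eqref{eq:G}. For the rings most used in cryptography, the term $\sqrt{\log(1/\eps)}$ is also necessary.

\begin{corollary}
\label{cor:two}
Let $R=\Z[x]/(x^d+1)$ with $d$ a power of two, and suppose that $2n\leq m\leq e^{\sqrt d}$. On the event of Theorem~\ref{thm:cyclo},
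\[
 c\,(G+\sqrt d)\leq\eta_{2^{-d}}(\Lambda)\leq C\,(G+\sqrt d),
\]
and for every $\eps\in[2^{-d},1/2]$,
\[
 c\leq\frac{\eta_\eps(\Lambda)}{G+\sqrt{\log(1/\eps)}}\leq C\log^2(dm).
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:cyclo}, as $\kappa\leq2$ and $G\geq1$. Since $\Lambda$ is primitive in $R^m=\Z^{dm}$, its dual is isometric to the projection of $\Z^{dm}$ on the span of $\Lambda$. It therefore contains a nonzero vector of norm at most $1$, so that $Y(r)\geq2e^{-\pi r^2}$. Hence $\eta_\eps(\Lambda)\geq\sqrt{\log(2/\eps)/\pi}$, and we combine this with the lower bound in \eqref{eq:main2}.
\end{proof}

\begin{remark}[Few and many columns]
Take $n=1$, $m=4$ and $C(\log d)^{12}d^{1/3}\leq s\leq d$ in Corollary~\ref{cor:two}. Then $G\leq2\sqrt d$, so $\eta_{2^{-d}}(\Lambda)\asymp\sqrt d$, which is the same order as for $\Z^{3d}$. By comparison, the obvious kernel vectors $(x_2,-x_1,0,0)$ have length of order $s\sqrt d$. At the other extreme, if $k\geq n\log(s\sqrt{\delta m})$ then $G\leq e$, and \eqref{eq:main2} gives $\eta_\eps(\Lambda)\leq C(\log^2(dm)+\sqrt{\log(1/\eps)})$.
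\end{remark}

\subsection{Arbitrary number fields}

\begin{theorem}
\label{thm:general}
In the general case and under Assumption~\ref{ass:s}, with probability at least $1-2^{-d}$, the matrix $X$ has rank $n$ and
\[
 C^{-\kappa}G\leq\eta_{2^{-d}}(\Lambda)\leq\big(C\sqrt{\delta m}\big)^{\kappa}G.
\]
\end{theorem}

Here Assumption~\ref{ass:s} holds as soon as $s\geq C(\delta m)^9$. Both this condition and the bound depend on the field only through its root discriminant.

\subsection{The leftover hash lemma}

For $X$ of rank $n$, let $\D_{X,r}$ be the distribution on the image $XR^m$ with mass proportional to $\rho_r((XX^*)^{-1/2}y)$. Here $X^*$ is the conjugate transpose, and matrix functions are taken in each embedding.

\begin{corollary}
\label{cor:lhl}
Fix $X$ in the event of Theorem~\ref{thm:cyclo} or~\ref{thm:general}, and let $v\sim\D_{R^m,r}$.
\begin{enumerate}
\item If $r$ is at least the upper bound on $\eta_\eps(\Lambda)$ given by that theorem, then the total variation distance between the law of $Xv$ and $\D_{X,r}$ is at most $2\eps$.
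\item In the cyclotomic case, if $1\leq r\leq C^{-\kappa}G$, then this distance is at least $1-2^{1-d}$.
\end{enumerate}
\end{corollary}

For bounded $m$ one cannot simply replace $XR^m$ by $R^n$. Indeed, $X$ loses rank modulo a prime of small norm with probability bounded away from zero. The next result shows that this is the only obstruction.

\begin{proposition}
\label{prop:surj}
In either case, under Assumption~\ref{ass:s},
\[
 \P(XR^m\neq R^n)\leq6\log\zeta_K(k+1)+2^{1-d}\leq6d\,2^{-k}+2^{1-d}.
\]
\end{proposition}

The remaining proofs for this section are in Section~\ref{sec:proofs-results}.

\section{Bounding the Gaussian mass of the dual kernel}
\label{sec:moment}

\subsection{Gaussian mass of module lattices}
\label{sec:mass}

We first recall the known results that we use. For a lattice $L$ of dimension $N$ and $y$ in its span, Poisson summation and symmetry give \cite{Ban93}
\begin{equation}
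 \label{eq:poisson}
 \rho_b(L)=\frac{b^N\rho_{1/b}(L^*)}{\covol(L)}\geq\frac{b^N}{\covol(L)},
 \qquad
 \rho_b(y)\rho_b(L)\leq\rho_b(L+y)\leq\rho_b(L).
\end{equation}
Summing the last inequality over the cosets of a primitive sublattice $M$ yields
\begin{equation}
 \label{eq:split}
 \rho_b(L\setminus M)\leq\rho_b(M)\,\rho_b\big((L/M)\nz\big),\qquad
 \rho_b(L)\leq\rho_b(M)\,\rho_b(L/M).
\end{equation}

An $R$-lattice is \emph{semistable} if no nonzero submodule has a smaller slope, or equivalently if no nonzero quotient has a larger one. Lattices of rank one are semistable, and so are $R^N$ and $(R^*)^N$. Every $R$-lattice has a unique \emph{canonical filtration} by primitive submodules, whose successive quotients are semistable with increasing slopes \cite{Stu76,Gra84}. Its first step has the least slope among nonzero submodules. Every nonzero quotient of its $i$-th step has slope at most that of the $i$-th successive quotient. The same holds for lattices over $\Z$.

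\begin{fact}
\label{fact:known}
Let $L$ be a lattice of dimension $N$, and $\lambda$ the length of its shortest nonzero vector.
\begin{enumerate}
\item $\rho_{\lambda/\sqrt N}(L\nz)\leq2^{-N}$ \textup(\cite{Ban93}, \cite[Lemma~3.2]{MR07}\textup).
\item If all sublattices of $L$ have covolume at least $1$, then $\rho_{1/t}(L)\leq3/2$ for $t=10(\log N+2)$ \textup(\cite[Theorem~1.2]{RS24}\textup).
\item If in addition $\covol(L)=1$, then the covering radius of $L$ is at most $C\sqrt N$.
\end{enumerate}
\end{fact}

The third point combines \cite[Theorem~6.7]{RS24}, which bounds the covering radius by a constant times $\sqrt N$ times the largest isotropic constant in dimensions up to $N$, with the boundedness of isotropic constants \cite{KL25}.

The following three lemmas hold in both cases, and are proved in Section~\ref{sec:remaining}.

\begin{lemma}[Sparse modules]
\label{lem:sparse}
Let $L$ be an $R$-lattice of rank at most $m$ whose nonzero submodules have slope at least $1$. Then, for $0<b\leq1/\tau$,
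\[
 \rho_b(L\nz)\leq\frac1m\exp\Big(-\frac{d}{\delta b^2}\Big).
\]
\end{lemma}

\begin{lemma}[Dense modules]
\label{lem:dense}
\leavevmode
\begin{enumerate}
\item Let $L$ be an $R$-lattice of rank $\ell\leq m$ whose nonzero quotients have slope at most $\nu$. Let $M\subset L$ be primitive of rank $\ell-j$, with $j\geq0$. If $\tau\nu\leq b'\leq b$, then
\[
 \rho_b(M)\leq\Big(1+\frac1m\Big)\Big(\frac{b'}b\Big)^{dj}\frac{b^{d\ell}}{\covol(L)}.
\]
\item Let $M$ be an $R$-lattice of rank one and slope $\mu$. Then $\rho(M)\leq(1+1/m)\max(\tau,1/\mu)^d$. In the cyclotomic case, also $\rho(M)\leq C_*^d\max(1,1/\mu)^d$ for an absolute constant $C_*\geq1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Counting submodules]
\label{lem:count}
For $0\leq\ell\leq n$, let $Z_\ell(t)=\sum_U\covol(U)^{-t}$, where $U$ ranges over the primitive submodules of rank $\ell$ of $(R^*)^n$. Then $Z_0(t)=1$, and $Z_\ell(t)\leq(32\tau)^{dn\ell}$ for $t\geq n+1$.
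\end{lemma}

\subsection{The moment bound}

Define
\[
 S=s\sqrt{\frac{\delta}{2\pi}},\qquad H=\prod_{i=1}^nS\sqrt{m-i+2}.
\]
The quantity $H^d$ will be the typical size of $\covol(\Lambda)$. Since $m!/k!\geq(m/e)^n$, we have
\begin{equation}
 \label{eq:HG}
 (2\pi e)^{-n/2}G^k\leq H\leq G^k.
\end{equation}
For an absolute constant $C_1$ fixed in Section~\ref{sec:conclude}, set
\[
 r_0=\begin{cases}C_1^\kappa(G+\tau)&\text{in the cyclotomic case,}\\ (C_1\tau)^\kappa G&\text{in the general case,}\end{cases}
 \qquad r_1=r_0+C_1^\kappa\sqrt\delta.
\]
We write $\E'$ for the expectation restricted to the event $\{\rk X=n\}$.

\begin{theorem}
\label{thm:moment}
Under Assumption~\ref{ass:s},
\[
 \E'\bigg[\frac{1+Y(r_0)}{\covol(\Lambda)}\bigg]\leq\Big(\frac{30\kappa^3}{H}\Big)^d,
 \qquad
 \E'\bigg[\frac{Y(r_1)}{\covol(\Lambda)}\bigg]\leq\Big(\frac1{128H}\Big)^d.
\]
\end{theorem}

\paragraph{Idea of the proof.}
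A short vector of $\Lambda^*$ corresponds to a direction $\theta$ for which $\theta X$ is close to a lattice point. We integrate a Gaussian weight over all directions. Each dual vector then contributes exactly its own weight divided by $\covol(\Lambda)$. For fixed $\theta$, the columns of $X$ are independent, and the expected integrand is the $m$-th power of the Gaussian mass of an explicit module $L_\theta$ of rank $n+1$.

This mass is controlled by a single dense submodule of $L_\theta$. Submodules of rank one correspond to rational approximations of $\theta$, and they give the main term. Their contribution must be evaluated without losing a factor $C^d$ per column, since such a loss would be fatal when $m$ is large. Submodules of higher rank can be treated crudely, because each additional rank gains a factor $s^{-dm}$.

\section{Proof of Theorem~\ref{thm:moment}}
\label{sec:proof-moment}

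\subsection{Reduction to an integral over directions}

Let $\T=V^n/(R^*)^n$, a torus of volume $1$ whose elements we view as row vectors. For $\theta\in V^n$ and $r>0$, consider the mutually dual $R$-lattices of rank $n+1$
\[
 L_\theta=\big\{(s(a-v\theta),\,v/r):a\in(R^*)^n,\ v\in R\big\},\qquad
 L_\theta^*=\big\{(x/s,\,r(\theta x+u)):x\in R^n,\ u\in R^*\big\}.
\]
They depend only on the class of $\theta$ in $\T$, and $\covol(L_\theta)=s^{dn}r^{-d}$. Define
\[
 w(\theta)=\min\Big(1,\ m\inf_M\rho(M^*\nz)\Big),
\]
where $M$ ranges over the primitive submodules of rank one of $L_\theta$.

\begin{lemma}
\label{lem:reduction}
For every $r>0$,
\[
 \E'\bigg[\frac{1+Y(r)}{\covol(\Lambda)}\bigg]\leq r^{-dk}\int_\T\rho(L_\theta)^m\,\di\theta,
 \qquad
 \E'\bigg[\frac{Y(r)}{\covol(\Lambda)}\bigg]\leq r^{-dk}\int_\T w(\theta)\rho(L_\theta)^m\,\di\theta.
\]
\end{lemma}

\begin{proof}
Fix $X$ of rank $n$. Let $N(X)=\prod_\sigma\det(X_\sigma X_\sigma^*)^{1/2}$ and $\iota=[R^n:XR^m]$. The number $N(X)$ is the Jacobian of $\theta\mapsto\theta X$, and also that of $X$ on the orthogonal complement of its kernel. Since $\covol(R^m/\Lambda)=1/\covol(\Lambda)$, it follows that
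\begin{equation}
 \label{eq:covol}
 \covol(\Lambda)=N(X)/\iota.
\end{equation}
By Poisson summation, orthogonality of characters and \eqref{eq:poisson},
\begin{equation}
 \label{eq:F}
 \int_\T\sum_{u\in(R^*)^m}\rho_{1/r}(\theta X+u)\,\di\theta
 =r^{-dm}\rho_r(\Lambda)=r^{-dn}\,\frac{1+Y(r)}{\covol(\Lambda)}.
\end{equation}
The vectors $u$ that lie in $V^nX$ are the $\alpha X$ with $\alpha\in(XR^m)^*$, a lattice containing $(R^*)^n$ with index $\iota$. Their contribution to the left-hand side of \eqref{eq:F} is therefore
\[
 \iota\int_{V^n}\rho_{1/r}(\theta X)\,\di\theta=\frac{r^{-dn}}{\covol(\Lambda)}.
\]
The other vectors $u$ thus contribute exactly $r^{-dn}Y(r)/\covol(\Lambda)$.

We now take expectations. Let $x_j$ be the $j$-th column of $X$, and $y_j=(x_j/s,r(\theta x_j+u_j))\in L_\theta^*$. As $\rho_s(R)\geq s^d$, the probability of $X$ times $\rho_{1/r}(\theta X+u)$ is at most $s^{-dnm}\prod_j\rho(y_j)$. Summing over $(X,u)$ gives $s^{-dnm}\rho(L_\theta^*)^m=r^{-dm}\rho(L_\theta)^m$. This proves the first inequality.

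If $\rk X=n$ and $u\notin V^nX$, then $y_1,\dots,y_m$ generate a submodule of rank $n+1$. Let $M\subset L_\theta$ be primitive of rank one. Its annihilator $M^0\subset L_\theta^*$ has rank $n$, so some $y_j$ lies outside $M^0$. Since $L_\theta^*/M^0$ is isometric to $M^*$, \eqref{eq:split} bounds the total weight of such tuples by
\[
 m\,\rho(L_\theta^*\setminus M^0)\,\rho(L_\theta^*)^{m-1}\leq m\,\rho(M^*\nz)\,\rho(L_\theta^*)^m.
\]
This proves the second inequality.
\end{proof}

\subsection{Control of the integrand}

For $1\leq q\leq n+1$ and $t>0$, let
\[
 \Phi_{q,t}(\theta)=\sum_M\covol(M)^{-t},
\]
where $M$ ranges over the primitive submodules of rank $q$ of $L_\theta$ that are not contained in $\{v=0\}$. Define the remainder
\[
 \Psi(\theta)=\sum_{q=2}^{n+1}\tau^{2dqm}\Phi_{q,m}(\theta)+
 \begin{cases}
 C_*^{dm}+C_*^{dm}\tau^{d(k-3/2)}\Phi_{1,n+3/2}(\theta)&\text{in the cyclotomic case,}\\
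 \tau^{dm}&\text{in the general case.}
 \end{cases}
\]

\begin{lemma}
\label{lem:pointwise}
If $s>\tau$, then for every $\theta$,
\[
 \rho(L_\theta)^m\leq e^2\big(\Psi(\theta)+\Phi_{1,m}(\theta)\big),\qquad
 w(\theta)\rho(L_\theta)^m\leq e^2\big(\Psi(\theta)+\delta^{d/4}\Phi_{1,m-1/2}(\theta)\big).
\]
\end{lemma}

\begin{proof}
Let $M$ maximize $\tau^{d\rk M}/\covol(M)$ among all submodules of $L_\theta$, including $0$. The maximum exists because only finitely many sublattices have covolume below a given bound. By maximality, $M$ is primitive, the nonzero submodules of $L_\theta/M$ have slope at least $\tau$, and the nonzero quotients of $M$ have slope at most $\tau$. Lemma~\ref{lem:sparse} and \eqref{eq:split} give $\rho(L_\theta)\leq(1+1/m)\rho(M)$, hence
\[
 \rho(L_\theta)^m\leq e\,\rho(M)^m.
\]
If $M=0$, both claims follow. Otherwise $\mu(M)\leq\tau<s$. The nonzero submodules of $L_\theta\cap\{v=0\}=s(R^*)^n$ have slope at least $s$, so $M$ is not contained in $\{v=0\}$. Put $q=\rk M$ and $\mu=\mu(M)$.

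Suppose that $q\geq2$. Lemma~\ref{lem:dense} gives $\rho(M)\leq\rho_{\tau^2}(M)\leq(1+1/m)\tau^{2dq}/\covol(M)$. Hence $\rho(M)^m\leq e\Psi(\theta)$.

Suppose that $q=1$ and $\mu>1/\tau$. In the general case, $\rho(M)^m\leq e\tau^{dm}$. In the cyclotomic case, $\rho(M)^m\leq C_*^{dm}$ if $\mu\geq1$, while for $1/\tau<\mu<1$,
\[
 \rho(M)^m\leq C_*^{dm}\mu^{-dm}\leq C_*^{dm}\tau^{d(k-3/2)}\mu^{-d(n+3/2)}.
\]
Again $\rho(M)^m\leq e\Psi(\theta)$.

Finally, suppose that $q=1$ and $\mu\leq1/\tau$. Then $\rho(M)^m\leq e\mu^{-dm}\leq e\Phi_{1,m}(\theta)$, which completes the proof of the first claim. Apply Lemma~\ref{lem:sparse} to $\mu M^*$, which has slope $1$, with $b=\mu$. Using $e^{-y^2}\leq y^{-1/2}$, we obtain
\[
 w(\theta)\leq e^{-d/(\delta\mu^2)}\leq(\mu\sqrt\delta)^{d/2}.
\]
Thus $w(\theta)\mu^{-dm}\leq\delta^{d/4}\Phi_{1,m-1/2}(\theta)$, which gives the second claim.
\end{proof}

\subsection{Control of the integral}

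For $t\geq n+3/2$ and $0\leq j\leq n$, let $H_t(j)=\prod_{i=1}^jS\sqrt{t-i-1}$.

\begin{lemma}
\label{lem:integral}
Let $0\leq\ell\leq n$ and $t\geq n+3/2$. Then
\[
 \int_\T\Phi_{\ell+1,t}(\theta)\,\di\theta\leq s^{-dt\ell}\,Z_\ell(t-1)\,\bigg(\frac{3\,r^{t-n+\ell}}{H_t(n-\ell)}\bigg)^d.
\]
\end{lemma}

\begin{proof}
Put $j=n-\ell$. We use the coordinates $(a,v)$ on $L_\theta$ to parametrize the submodules $M$ in the sum. The intersection $M\cap\{v=0\}$ equals $sU$, for a primitive $U\subset(R^*)^n$ of rank $\ell$. Let $\Pi$ be the orthogonal projection of $V^n$ on the complement $W$ of $VU$. It is $V$-linear, and $W$ is isometric to $V^j$. Let $\Gamma=\Pi((R^*)^n)$, an $R$-lattice of rank $j$ and covolume $1/\covol(U)$.

Given $U$, there is a unique $\alpha\in K\Gamma$ such that $M$ consists of the pairs $(a,v)$ with $\Pi a=v\alpha$. Let $\fq_\alpha=\{v\in R:v\alpha\in\Gamma\}$, a nonzero ideal. The quotient $M/sU$ is the set of vectors $(sv(\alpha-\Pi\theta),v/r)$ with $v\in\fq_\alpha$. Consequently,
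\[
 \covol(M)=s^{d\ell}\covol(U)\,\Nm(\fq_\alpha)\,h(\alpha-\Pi\theta),
 \qquad h(\beta)=\prod_\sigma\big(r^{-2}+s^2|\beta_\sigma|^2\big)^{1/2}.
\]
The ideal $\fq_\alpha$ depends only on $\alpha$ modulo $\Gamma$. If $\theta$ is uniform on $\T$, then $\Pi\theta$ is uniform on $W/\Gamma$, which has volume $1/\covol(U)$. Unfolding the sum over $\alpha$, we obtain
\[
 \int_\T\Phi_{\ell+1,t}=s^{-dt\ell}\sum_U\covol(U)^{1-t}\sum_{\alpha\in K\Gamma/\Gamma}\Nm(\fq_\alpha)^{-t}\int_{V^j}h(\beta)^{-t}\,\di\beta.
\]
At most $|\fq^{-1}\Gamma/\Gamma|=\Nm(\fq)^j$ classes satisfy $\fq_\alpha=\fq$. So the sum over $\alpha$ is at most $\zeta_K(t-j)\leq\zeta(3/2)^d\leq3^d$.

After rescaling $\beta$, the last integral equals $r^{dt}(rs\sqrt\delta)^{-dj}$ times a product over the infinite places of $K$. A real place contributes
\[
 \int_{\R^j}(1+|z|^2)^{-t/2}\di z=\prod_{i=1}^j\frac{\sqrt\pi\,\Gamma((t-i)/2)}{\Gamma((t-i+1)/2)}\leq\prod_{i=1}^j\Big(\frac{2\pi}{t-i-1}\Big)^{1/2}.
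\]
Here $\Gamma(\cdot)$ is Euler's function, and we used $\Gamma(x)/\Gamma(x+1/2)\leq(x-1/2)^{-1/2}$, a consequence of log-convexity. A complex place accounts for two embeddings, and contributes
\[
 2^j\int_{\C^j}(1+|z|^2)^{-t}\di z=\prod_{i=1}^j\frac{2\pi}{t-i}\leq\prod_{i=1}^j\frac{2\pi}{t-i-1}.
\]
Hence $\int h^{-t}\leq(r^{t-j}/H_t(j))^d$, and the lemma follows.
\end{proof}

We will need to compare $H_t$ with $H$. For integers $j\geq2$ one has $(j+2)/(j-3/2)\leq(1+1/j)^6$: this is checked directly for $j=2,3$, and follows from $(1+1/j)^6\geq1+6/j$ for $j\geq4$. Multiplying over $k\leq j\leq m-1$ gives
\begin{equation}
 \label{eq:ratio1}
 \frac{H}{H_m(n)}\leq\frac H{H_{m-1/2}(n)}\leq\kappa^3,
 \qquad\text{hence}\qquad
 \frac{H}{H_m(n-\ell)}\leq\kappa^3(S\sqrt m)^\ell.
\end{equation}
In addition,
\begin{equation}
 \label{eq:ratio2}
 \Big(\frac{H}{H_{n+3/2}(n)}\Big)^2=\prod_{j=1}^n\frac{k+1+j}{j-1/2}\leq2^n\binom{m+1}n\leq4^m.
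\end{equation}

\subsection{Conclusion of the proof}
\label{sec:conclude}

Let $r\in\{r_0,r_1\}$ and $\gamma=2^{-12}$. We multiply each term of Lemma~\ref{lem:pointwise} by $(H/r^k)^d$ and integrate it over $\T$.

\emph{Main terms.} By Lemma~\ref{lem:integral} and \eqref{eq:ratio1}, the term $\Phi_{1,m}$ contributes at most $(3\kappa^3)^d$. For $r=r_1$, the term $\delta^{d/4}\Phi_{1,m-1/2}$ contributes at most
\[
 \big(3\kappa^3(\sqrt\delta/r_1)^{1/2}\big)^d\leq\big(3\kappa^3C_1^{-\kappa/2}\big)^d.
\]

\emph{Constant term of $\Psi$.} By \eqref{eq:HG} and the identity $\kappa k=m$, it contributes at most $(C_*/C_1)^{dm}$ in either case.

\emph{Rank-one term of $\Psi$} (cyclotomic case). We have $\tau/r\leq C_1^{-\kappa}$ and $k-3/2\geq k/4$. By Lemma~\ref{lem:integral} and \eqref{eq:ratio2}, this term contributes at most
\[
 \big(3(2C_*)^m(\tau/r)^{k-3/2}\big)^d\leq\big(3(2C_*C_1^{-1/4})^m\big)^d.
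\]
We now fix $C_1$ so large that each of the last three bounds is at most $\gamma^d$, for all $\kappa\geq1$ and $m\geq3$.

\emph{Terms of higher rank.} Write $q=\ell+1$ with $\ell\geq1$, so that $2q\leq4\ell$. Since $m-1\geq n+1$, Lemmas~\ref{lem:count} and~\ref{lem:integral} and \eqref{eq:ratio1} bound their total contribution by
\[
 \sum_{\ell\geq1}\big(3\kappa^3x^\ell\big)^d,\qquad x=(32\tau)^{5m}\,\frac{rS\sqrt m}{s^m}.
\]
In both cases $r\leq3(C_1\tau)^\kappa\max(G,\sqrt\delta)$. Also $S\sqrt m\leq s\sqrt{\delta m}$ and $G\cdot s\sqrt{\delta m}=(s\sqrt{\delta m})^\kappa$. Using $\kappa\leq m/2$ and $m-1\geq k$, Assumption~\ref{ass:s} gives
\[
 \frac{(s\sqrt{\delta m})^\kappa}{s^m}\leq\frac{(\delta m)^{\kappa/2}}{s^{m/2}}\leq(C_0\tau)^{-6m},
 \qquad
 \frac{\sqrt\delta\cdot s\sqrt{\delta m}}{s^m}=\frac{\delta\sqrt m}{s^{m-1}}\leq(C_0\tau)^{-6m}.
\]
Hence $x\leq3(32^5C_1^{1/2}C_0^{-6})^m$. We fix $C_0\geq10$ so large that $6m^3x\leq\gamma$ for all $m\geq3$. The terms of higher rank then contribute at most $(6\kappa^3x)^d\leq\gamma^d$.

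Combining these estimates with Lemmas~\ref{lem:reduction} and~\ref{lem:pointwise}, we conclude that
\[
 H^d\,\E'\bigg[\frac{1+Y(r_0)}{\covol(\Lambda)}\bigg]\leq e^2\big(3\gamma^d+(3\kappa^3)^d\big)\leq(30\kappa^3)^d,
 \qquad
 H^d\,\E'\bigg[\frac{Y(r_1)}{\covol(\Lambda)}\bigg]\leq4e^2\gamma^d\leq128^{-d}.
\]
This proves Theorem~\ref{thm:moment}.\qed

\section{Proofs from Section~\ref{sec:results}}
\label{sec:proofs-results}

\subsection{Preliminary: rank and Jacobian}

\begin{lemma}
\label{lem:jacobian}
Under Assumption~\ref{ass:s}, $\P(\rk X<n)\leq8^{-d}$ and $\E'[N(X)]\leq H^d$.
\end{lemma}

\begin{proof}
Condition on the first $i-1$ rows, assumed linearly independent, and put $j=m-i+1\geq3$. Let $y\sim\D_{R^m,s}$ be the $i$-th row. By Lemma~\ref{lem:dense} with $b=s$ and $b'=\tau$, the row $y$ lies in the $K$-span of the previous ones with probability at most $\frac43(\tau/s)^{dj}$. Summing over $j\geq3$ proves the first claim.

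Let $\Pi$ be the orthogonal projection on the complement of the $V$-span of the previous rows. It has real rank $dj$. By Gram--Schmidt orthogonalization in each embedding, $N(X)$ is the product over $i$ of the numbers $\prod_\sigma|(\Pi y)_\sigma|$. By the inequality of arithmetic and geometric means,
\[
 \prod_\sigma|(\Pi y)_\sigma|\leq(S^2Q/d)^{d/2},\qquad Q=2\pi\|\Pi y\|^2/s^2.
\]
Completing the square in the last inequality of \eqref{eq:poisson} shows that $\E e^{z\cdot y}\leq e^{s^2\|z\|^2/(4\pi)}$ for the Euclidean scalar product. Averaging over a Gaussian vector $z$ in the range of $\Pi$ gives $\E e^{aQ/2}\leq(1-a)^{-dj/2}$ for $0<a<1$. Now $Q^{d/2}\leq(d/(ea))^{d/2}e^{aQ/2}$. Taking $a=1/(j+1)$, we get $\E Q^{d/2}\leq(d(j+1))^{d/2}$. The conditional expectation of the $i$-th factor is thus at most $(S\sqrt{m-i+2})^d$.
\end{proof}

By Lemma~\ref{lem:jacobian}, Theorem~\ref{thm:moment} and Markov's inequality, the following event $\mathcal E$ has probability at least $1-4\cdot8^{-d}\geq1-2^{-d}$:
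\[
 \rk X=n,\qquad N(X)\leq(8H)^d,\qquad
 \frac{1+Y(r_0)}{\covol(\Lambda)}\leq\Big(\frac{240\kappa^3}H\Big)^d,\qquad
 \frac{Y(r_1)}{\covol(\Lambda)}\leq(16H)^{-d}.
\]
This is the event meant in Theorems~\ref{thm:cyclo} and~\ref{thm:general}. Put $B=2000\kappa^3$. By \eqref{eq:covol} and \eqref{eq:HG}, on $\mathcal E$ we have
\begin{equation}
 \label{eq:event}
 Y(r_1)\leq2^{-d},\qquad 1+Y(r_0)\leq B^d,\qquad\iota\leq B^d,\qquad\covol(\Lambda)\geq(C^{-\kappa}G)^{dk}.
\end{equation}

\subsection{Proof of Theorems~\ref{thm:cyclo} and~\ref{thm:general}}

We work on $\mathcal E$. The first bound in \eqref{eq:event} says that $\eta_{2^{-d}}(\Lambda)\leq r_1$. This is the upper bound of Theorem~\ref{thm:general}. In the cyclotomic case it gives \eqref{eq:main1}, since $\delta\leq d$ and $\tau\leq C(\sqrt d+\log m)$.

By \eqref{eq:poisson}, $1+Y(r)\geq r^{-dk}\covol(\Lambda)$ for all $r$. Hence $\eta_\eps(\Lambda)\geq\frac23\covol(\Lambda)^{1/(dk)}$ for $\eps\leq1/2$, and both lower bounds follow from \eqref{eq:event}.

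It remains to prove the upper bound in \eqref{eq:main2}. If $M\subset\Lambda^*$ is a submodule of rank $j\geq1$, then
\[
 (r_0\,\mu(M))^{-dj}\leq\rho_{1/r_0}(M)\leq1+Y(r_0)\leq B^d,
\]
so $\mu(M)\geq1/(Br_0)$. Lemma~\ref{lem:sparse}, applied to $Br_0\Lambda^*$, shows that $Y(r_2)\leq1$ for $r_2=\tau Br_0$. Next, the bound $Y(r_1)\leq2^{-d}$ implies that the length $\lambda$ of a shortest nonzero vector of $\Lambda^*$ satisfies $\pi\lambda^2r_1^2\geq d\log2$. For $r^2=r_2^2+r_1^2\log_2(1/\eps)/d$, we deduce that
\[
 Y(r)\leq Y(r_2)\,e^{-\pi\lambda^2(r^2-r_2^2)}\leq\eps.
\]
When $\eps\geq2^{-d}$ and $\delta\leq d$, this gives $\eta_\eps(\Lambda)\leq\tau Br_0+r_0+C_1^\kappa\sqrt{\log_2(1/\eps)}$, as required.\qed

\subsection{Proof of Corollary~\ref{cor:lhl}}

The first point is the reduction of \cite{AGHS13}. Let $y=Xv_0$, and write $v_0=v_1+v_2$ with $v_1$ in the span of $\Lambda$ and $v_2$ orthogonal to it. Then $\|v_2\|=\|(XX^*)^{-1/2}y\|$, and $\P(Xv=y)$ is proportional to $\rho_r(v_2)\rho_r(\Lambda+v_1)$. By Poisson summation, the last factor lies between $1-\eps$ and $1+\eps$ times $r^{dk}/\covol(\Lambda)$. The total variation distance is therefore at most $2\eps$.

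For the second point, let $p$ be the mass function of $v$, let $C_2=8C_*^2$, and let $A=\{p\geq(C_2r)^{-dm}\}$. Then $|A|\leq(C_2r)^{dm}$. By Lemma~\ref{lem:dense}, $\rho_b(R)\leq(C_*b)^d$ for $b\geq1$, and so
\[
 \P(v\notin A)\leq(C_2r)^{-dm/2}\sum_zp(z)^{1/2}
 =(C_2r)^{-dm/2}\,\frac{\rho_{\sqrt2r}(R^m)}{\rho_r(R^m)^{1/2}}\leq2^{-dm}.
\]
On the other hand, every atom of $\D_{X,r}$ has mass at most $1/\rho_r(R^m/\Lambda)\leq r^{-dn}/\covol(\Lambda)$. Thus
\[
 \D_{X,r}(XA)\leq\frac{C_2^{dm}\,r^{dk}}{\covol(\Lambda)}.
\]
By \eqref{eq:event}, this is at most $2^{-d}$ when $r\leq C^{-\kappa}G$ with $C$ large enough.\qed

\subsection{Proof of Proposition~\ref{prop:surj}}

Fix a prime ideal $\fp$, and put $p=\max(1/\Nm(\fp),(\tau/s)^d)\leq1/2$. By \eqref{eq:poisson} and Lemma~\ref{lem:dense}, an entry of $X$ lies in a given coset of $\fp$ with probability at most $\rho_s(\fp)/s^d\leq(1+1/m)p$.

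On a subspace of $(R/\fp)^m$ of codimension $j$, some $j$ coordinates are functions of the others. A row of $X$ therefore reduces into such a subspace with probability at most $ep^j$. Exposing the rows one at a time, we find that they are linearly dependent modulo $\fp$ with probability at most
\[
 e\sum_{j\geq k+1}p^j\leq6\Nm(\fp)^{-k-1}+6(\tau/s)^{d(k+1)}.
\]

If $\mathcal E$ holds and $XR^m\neq R^n$, then the cokernel has a quotient $R/\fp$. The rows are dependent modulo this $\fp$, and $\Nm(\fp)\leq\iota\leq B^d$ by \eqref{eq:event}. There are at most $\zeta_K(2)B^{2d}\leq(10^7m^6)^d$ such primes, while $(\tau/s)^{k+1}\leq10^{-36}m^{-6}$ by Assumption~\ref{ass:s}. A union bound gives
\[
 \P(XR^m\neq R^n)\leq2^{-d}+6\sum_\fp\Nm(\fp)^{-k-1}+2^{-d}.
\]
Finally, $\sum_\fp\Nm(\fp)^{-k-1}\leq\log\zeta_K(k+1)\leq d(\zeta(k+1)-1)\leq d\,2^{-k}$.\qed

\section{Remaining proofs from Section~\ref{sec:moment}}
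\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:sparse}}

For nonzero $y\in L$, we have $1\leq\covol(Ry)=\prod_\sigma|y_\sigma|\leq(\delta\|y\|^2/d)^{d/2}$. The length $\lambda$ of a shortest nonzero vector thus satisfies $\lambda^2\geq d/\delta$. We claim that
\begin{equation}
 \label{eq:claim}
 \rho_{2/\tau}(L\nz)\leq1/2\qquad\text{and}\qquad\tau^2\lambda^2\geq\log m.
\end{equation}
In the general case, $\tau^2\lambda^2\geq4dm$, and \eqref{eq:claim} follows from the first point of Fact~\ref{fact:known}.

In the cyclotomic case, $R=\Z[\xi]$ for a root of unity $\xi$, which acts on $L$ as an isometry. The canonical filtration of $L$ as a lattice over $\Z$ is unique, hence preserved by $\xi$. Its first step is therefore an $R$-submodule, and has slope at least $1$. It follows that \emph{all} $\Z$-sublattices of $L$ have covolume at least $1$. In particular $\lambda\geq1$, and \eqref{eq:claim} follows from the second point of Fact~\ref{fact:known}.

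For $b\leq1/\tau$, we have $\pi(b^{-2}-\tau^2/4)\geq2b^{-2}\geq\tau^2+b^{-2}$. Hence
\[
 \rho_b(L\nz)\leq\rho_{2/\tau}(L\nz)\,e^{-\pi(b^{-2}-\tau^2/4)\lambda^2}\leq e^{-\tau^2\lambda^2}e^{-\lambda^2/b^2}\leq\frac1m\,e^{-d/(\delta b^2)}.\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:dense}}

The nonzero submodules of $L^*$ have slope at least $1/\nu$, so $\rho_{1/b'}(L^*)\leq1+1/m$ by Lemma~\ref{lem:sparse}. Let $f$ be the Gaussian function with $f(0)=1$ that has width $b$ along the span of $M$ and width $b'$ along its orthogonal complement. It agrees with $\rho_b$ on $M$, and its Fourier transform is at most $b^{d\ell}(b'/b)^{dj}\rho_{1/b'}$. Poisson summation of $f$ over $L$ proves the first point.

Now let $M$ have rank one. The bound for arbitrary $K$ follows from the first point, applied with $L=M$ and $b=b'=\max(1,\tau\mu)$, since $\rho\leq\rho_b$.

In the cyclotomic case, the proof of Lemma~\ref{lem:sparse} shows that $M/\mu$ satisfies the hypotheses of the third point of Fact~\ref{fact:known}. If $\mu\leq1$, the covering radius of $M$ is thus at most $C\sqrt d$. We integrate $\rho(y)\rho(M)\leq\rho(M+y)$ over the Voronoi cell of $M$, and obtain $e^{-\pi C^2d}\rho(M)\covol(M)\leq1$. This is the claim, with $C_*=e^{\pi C^2}$. If $\mu>1$, then $\rho(M)\leq\rho(M/\mu)\leq C_*^d$.\qed

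\subsection{Proof of Lemma~\ref{lem:count}}

The statement on $Z_0$ is clear. Let $U\subset(R^*)^n$ be primitive of rank $\ell\geq1$. List the slopes of its canonical filtration as $\mu_1\leq\dots\leq\mu_\ell$, each repeated according to its rank. Then $\mu_1\geq1$ and $\covol(U)=\prod_i\mu_i^d$. Define integers $j_i\geq0$ by $2^{j_i}\leq\mu_i<2^{j_i+1}$, and put $b_i=4\tau2^{j_i}$, so that $b_i\geq2\tau\mu_i$.

Let $U_i$ be the smallest step of the filtration that has rank at least $i$. Its nonzero quotients have slope at most $\mu_i$. Put $z_i=b_i^{d\rk U_i}/\covol(U_i)\geq1$. By \eqref{eq:poisson}, $\rho_{b_i}(U_i)\geq z_i$. By Lemma~\ref{lem:dense} with $b'=b_i/2$, every primitive proper submodule of $U_i$ has $\rho_{b_i}$-mass at most $\frac43\cdot\frac12z_i$. Its complement in $U_i$ therefore has mass at least $1/3$.

Choose successively $y_i\in U_i$ outside the $K$-span of $y_1,\dots,y_{i-1}$. The linearly independent tuples $(y_1,\dots,y_\ell)\in U^\ell$ then have total weight
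\[
 \sum\prod_i\rho_{b_i}(y_i)\geq3^{-\ell}.
\]
Each such tuple determines $U$, because $U$ is primitive. On the other hand, by Lemma~\ref{lem:dense}, all tuples of vectors of $(R^*)^n$ together have weight at most $\prod_i\frac43b_i^{dn}$. The number of submodules $U$ with given $(j_1,\dots,j_\ell)$ is thus at most $\prod_i4(4\tau2^{j_i})^{dn}$, and each of them has covolume at least $\prod_i2^{dj_i}$. For $t\geq n+1$, we conclude that
\[
 Z_\ell(t)\leq\Big(4(4\tau)^{dn}\sum_{j\geq0}2^{-dj}\Big)^\ell\leq(32\tau)^{dn\ell}.\qquad\qed
\]

\section{Conclusion}

Over cyclotomic rings, the kernel of a Gaussian matrix is as smooth as its covolume allows, up to the term $\sqrt{\log(1/\eps)}$ and, for large $\eps$, logarithmic factors. This holds as soon as the kernel has rank two. As a consequence, the Gaussian leftover hash lemma needs only $n+2$ columns, whatever the degree.

The results have three limitations. First, we have not optimized the constants or the power of $\tau$ in Assumption~\ref{ass:s}, so the bounds are of asymptotic interest, in the regime of large degree. Second, the method does not reach entries of constant width. Some restriction is inherent in a bound such as Theorem~\ref{thm:moment}, because for bounded $m$ and $s$ the expectation is dominated by rare matrices with repeated columns. Third, the polynomial loss in Theorem~\ref{thm:general} comes from the value of $\tau$ in Lemma~\ref{lem:sparse}. We do not know for which other families of fields a logarithmic value is admissible.

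\end{document}
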